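\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title{Information Acquisition with Arbitrary Divergence Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{ui2026} characterizes optimal information acquisition under $\alpha$-divergence costs with finitely many states and actions. This paper extends the characterization to every Csisz\'ar divergence and to arbitrary Polish spaces of states and actions. With finitely many states, it extends further to every $f$-information cost of \citet{bdp2025}. Neither co-finiteness nor differentiability is needed. We then determine when an optimal rule uses actions that its reference distribution ignores. With finitely many states, this is possible if and only if $\alpha>1$. When a state with a bounded density on $\R^d$ is tracked under the loss $|a-\theta|^r$, the threshold is $(r-d)/(r+d)$: if $\alpha$ exceeds it and information is cheap enough, the action matches the state exactly with positive probability. For quadratic loss and $\alpha\ge3$, we obtain an optimal rule in closed form for every prior.
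\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

This paper gives a necessary and sufficient optimality condition for rational inattention when the cost of information is generated by an arbitrary divergence. Under mutual information, optimal behavior is described by the modified logit formula of \citet{mm2015} together with the inequalities of \citet{cdl2019}. Those conditions are also known on general spaces \citep{csiszar1974,engh2026}. We are aware of no counterpart for general divergence costs on such spaces.

Our starting points are \citet{bdp2025} (henceforth BDP) and \citet{ui2026}, both of which consider finitely many states and actions. BDP introduce $f$-information and characterize optimal rules through the gradient of the convex conjugate of $f$, assuming among other things that $f$ is co-finite. \citet[Proposition 3]{ui2026} dispenses with co-finiteness for one family, the $\alpha$-divergences, by using the closed-form reference distribution of \citet{amari2007}.\footnote{Two other studies of finite problems are close. \citet{csaba2021} derives power-form choice rules under Sibson's information, which is an increasing transformation of the $\alpha$-information for $\alpha<1$. \citet{melo2026} combines divergence-based attention costs with an ambiguous prior.}

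Our main result, Proposition~\ref{main}, removes both the parametric restriction and the finiteness restrictions from Ui's theorem. The generator of the divergence may have kinks, linear pieces, infinite values, and any rate of growth. The spaces need not be compact, and payoffs need not be bounded or continuous. We ask only that each action, and full information, yield a finite expected payoff. For finitely many states, Proposition~\ref{nonsep} also drops separability across states, and so covers every $f$-information cost.

An optimal rule consists of two parts. The first has a density with respect to the reference distribution and generalizes the logit formula. The second is singular with respect to that distribution and selects only best actions.\footnote{Singular parts are familiar in the duality of integral functionals with linear growth \citep{rockafellar1971}. They occur in maximum entropy problems, where their presence can depend on the dimension \citep{bl1993}, and in regularized optimal transport \citep{tg2022}. In those problems the reference measure is given, whereas here it is chosen. The statewise duality that we use is that of the optimized certainty equivalent \citep{bt2007}.} \citet{ui2026} finds the second part in finite problems and associates it with the range $\alpha\ge1$. We give an exact criterion for it, which for the $\alpha$-divergence is $\alpha>1$.

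This threshold is special to discrete states. Suppose that the decision maker tracks a state with a bounded density on $\R^d$ under the loss $|a-\theta|^r$. The singular part is then the event $a=\theta$, and we show that the threshold is
\[
\alpha^*=\frac{r-d}{r+d}.
\]
For instance, under quadratic loss, the squared Hellinger distance ($\alpha=0$) can lead to exact choices in three dimensions, but never in one or two. For $r>1$ we find a second sharp threshold, $(r+1)/(r-1)$. From this value on, it is optimal to keep a single default action when the state is near it, and otherwise to randomize between the default and the exact state. Under quadratic loss this happens for $\alpha\ge3$, a range that contains the estimate $3.18$ obtained by \citet{ui2026} from a discrete experimental task.

Section~\ref{model} sets out the model, and Section~\ref{dualsec} establishes duality. Section~\ref{OPT} states the optimality condition, which Section~\ref{tracking} applies to tracking. Section~\ref{discussion} treats nonseparable costs. The appendix contains the proofs.

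\section{Information acquisition}\label{model}

The state space $\Theta$ and the action set $A$ are Polish spaces. The prior is $\pi\in\Delta(\Theta)$, and the payoff function $u:A\times\Theta\to\R$ is Borel. Write $\bar u(\theta)=\sup_a u(a,\theta)$. We assume throughout that $\bar u$ and each $u(a,\cdot)$ are $\pi$-integrable.\footnote{The function $\bar u$ is universally measurable, and for each $\eps>0$ there is a universally measurable selection of $\eps$-optimal actions \citep[Propositions 7.47 and 7.50]{bs1978}. These maps are Borel outside a $\pi$-null set, which we disregard.} A stochastic choice rule is a Markov kernel $P=(P_\theta)_{\theta\in\Theta}$ from $\Theta$ to $A$.

A \emph{generator} is a convex lower semicontinuous function $\varphi:\R_+\to[0,\infty]$ with $\varphi(1)=0$ that is finite near $1$.\footnote{Nonnegativity is a normalization, since adding a multiple of $x-1$ does not change the divergence. If $\varphi$ is not finite near $1$, then its domain lies on one side of $1$. In that case $D_\varphi[p:m]<\infty$ forces $p=m$, and no information can be acquired.} Its asymptotic slope is
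\[
b=\lim_{x\to\infty}\varphi(x)/x\in[0,\infty],
\]
and $\varphi$ is co-finite if $b=\infty$. For $p,m\in\Delta(A)$, let $p=x\,m+p^s$ be the Lebesgue decomposition, where $x$ is a density and $p^s\perp m$. With the convention $\infty\cdot0=0$, the divergence is
\[
D_\varphi[p:m]=\int\varphi(x)\,dm+b\,p^s(A).
\]
The information of $P$ in the sense of \citet{csiszar1972} is
\begin{equation}\label{info}
I_\varphi(P)=\inf_{m\in\Delta(A)}\int D_\varphi[P_\theta:m]\,d\pi.
\end{equation}
We call a minimizer a \emph{mean} of $P$. Given $\kappa>0$, a rule is \emph{optimal} if it attains
\[
V=\sup_P\left\{\iint u\,dP_\theta\,d\pi-\kappa I_\varphi(P)\right\}.
\]
The value $V$ is finite, because it lies between $\int u(a,\cdot)\,d\pi$ and $\int\bar u\,d\pi$.

Decomposing the joint distribution $\pi\otimes P$ with respect to $\pi\otimes m$ yields a jointly measurable density $x$ such that
\begin{equation}\label{decomp}
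P_\theta=x(\cdot,\theta)\,m+P^s_\theta,\qquad P^s_\theta\perp m,
\end{equation}
for $\pi$-a.e.\ $\theta$. The integral in \eqref{info} equals $D_\varphi[\pi\otimes P:\pi\otimes m]$.

The $\alpha$-information is generated by
\[
\varphi_\alpha(x)=\frac{4}{1-\alpha^2}\left(1-x^{(1-\alpha)/2}+\frac{1-\alpha}{2}(x-1)\right),
\]
with $\varphi_{-1}(x)=x\log x-x+1$ and $\varphi_1(x)=x-1-\log x$. Here $b=\infty$ if $\alpha\le-1$, and $b=2/(1+\alpha)$ if $\alpha>-1$.

\begin{proposition}\label{existence}
Every stochastic choice rule has a mean. If $A$ is locally compact and $\{a:u(a,\theta)\ge c\}$ is compact for all $\theta\in\Theta$ and $c\in\R$, then an optimal rule exists.
\end{proposition}

The compactness hypothesis serves only for existence. It is not imposed in the next two sections.

\section{The dual problem}\label{dualsec}

Let $\psi(z)=\sup_{x\ge0}\{xz-\varphi(x)\}$ be the conjugate of $\varphi$. It is convex, nondecreasing, and lower semicontinuous, with $\psi(0)=0$ and $\psi(z)\ge z$. It is finite for $z<b$ and infinite for $z>b$. Define
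\[
\Lambda=\{\lambda\in L^1(\pi):\lambda_\theta+\kappa b\ge\bar u(\theta)\text{ for $\pi$-a.e. }\theta\},
\]
and, for $\lambda\in\Lambda$,
\[
z_\lambda(a,\theta)=\frac{u(a,\theta)-\lambda_\theta}{\kappa},\qquad
G_\lambda(a)=\int\psi(z_\lambda(a,\theta))\,d\pi\in(-\infty,\infty].
\]

\begin{proposition}\label{duality}
For every generator,
\begin{equation}\label{dual}
V=\min_{\lambda\in\Lambda}\left\{\int\lambda\,d\pi+\kappa\sup_{a\in A}G_\lambda(a)\right\},
\end{equation}
and the minimum is attained by some $\lambda\le\bar u$.
\end{proposition}

We call a solution to \eqref{dual} a \emph{multiplier}. Thus a multiplier exists as an integrable function of the state, even if no optimal rule exists.

\section{Optimal stochastic choice}\label{OPT}

\subsection{The optimality condition}

Consider the following conditions on a rule $P$, a distribution $m\in\Delta(A)$, and a function $\lambda\in\Lambda$, where $x$ and $P^s_\theta$ are given by \eqref{decomp}.
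\begin{enumerate}
\item[(i)] $x(a,\theta)\in\partial\psi(z_\lambda(a,\theta))$ for $\pi$-a.e.\ $\theta$ and $m$-a.e.\ $a$.
\item[(ii)] $P^s_\theta$ is concentrated on $\{a:u(a,\theta)=\lambda_\theta+\kappa b\}$ for $\pi$-a.e.\ $\theta$.
\item[(iii)] $m$ is concentrated on the set of maximizers of $G_\lambda$ over $A$.
\end{enumerate}

\begin{proposition}\label{main}
Let $\varphi$ be any generator. A stochastic choice rule $P$ is optimal if and only if {\em(i)--(iii)} hold for some $m\in\Delta(A)$ and $\lambda\in\Lambda$. When $P$ is optimal, they hold for $(m,\lambda)$ if and only if $m$ is a mean of $P$ and $\lambda$ is a multiplier.
\end{proposition}

By the second statement, any one multiplier describes all optimal rules. Since $\lambda_\theta+\kappa b\ge\bar u(\theta)$, condition (ii) says that the singular part selects only best actions, and only in states where the constraint in $\Lambda$ binds. The singular part vanishes if $\varphi$ is co-finite.

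To specialize to the $\alpha$-information, put $q=(3+\alpha)/2$ and $\exp_q(z)=[1+(1-q)z]_+^{1/(1-q)}$, with $\exp_1=\exp$. Put $h_\alpha[x]=x^{(1-\alpha)/2}$ for $\alpha\ne1$ and $h_1=\log$. For real $z\le b$, direct calculation gives
\begin{equation}\label{psialpha}
\psi(z)=
\begin{cases}
\frac{2}{1-\alpha}\left(h_\alpha[\exp_q(z)]-1\right)&\text{if }\alpha\ne1,\\
h_1[\exp_q(z)]&\text{if }\alpha=1,
\end{cases}
\end{equation}
where $\exp_q(b)=\infty$. Moreover, $\psi'=\exp_q$ on $(-\infty,b)$, and $\partial\psi(b)=\emptyset$ if $b<\infty$. Substitution yields the following.

\begin{corollary}\label{alphacor}
Under the $\alpha$-information, $P$ is optimal if and only if there are $m\in\Delta(A)$ and $\lambda\in\Lambda$ such that
\[
P_\theta(da)=\exp_q\left(\frac{u(a,\theta)-\lambda_\theta}{\kappa}\right)m(da)+P^s_\theta(da)\qquad\text{for $\pi$-a.e. }\theta,
\]
the measures $P^s_\theta\perp m$ satisfy {\em(ii)}, and $m$-a.e.\ action maximizes (if $\alpha\le1$) or minimizes (if $\alpha>1$) the function $a\mapsto\int h_\alpha[\exp_q(z_\lambda(a,\theta))]\,d\pi$.
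\end{corollary}

For finite $\Theta$ and $A$, the mean is the $\alpha$-integration of \citet{amari2007}, and we recover Proposition 3 of \citet{ui2026}.

\subsection{Conditional choice supports}

Failure of co-finiteness is necessary for a singular part but not sufficient. With discrete states, what matters is whether $\psi$ is finite at the endpoint $b$. We set $\psi(b)=\infty$ when $b=\infty$. A generator is \emph{strict} if $\varphi(x)>0$ for all $x\ne1$, as is the case for every $\varphi_\alpha$.

\begin{proposition}\label{atoms}
Let $\varphi$ be a strict generator.
\begin{enumerate}
\item If $\psi(b)=\infty$, then $P_\theta\ll m$ at every atom $\theta$ of $\pi$, for every optimal rule $P$ and every mean $m$ of $P$.
\item If $\psi(b)<\infty$, there is a problem with two states and two actions in which every optimal rule uses an action outside the support of its mean.
\end{enumerate}
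\end{proposition}

By \eqref{psialpha}, the $\alpha$-information has $\psi(b)<\infty$ if and only if $\alpha>1$. Hence the actions outside the common support that \citet[Corollary 4]{ui2026} allows for $\alpha\ge1$ are never chosen at $\alpha=1$. Under the reverse KL divergence, all conditional choice supports of a finite problem coincide.

\section{Tracking problem}\label{tracking}

In this section,
\[
\Theta=A=\R^d,\qquad u(a,\theta)=-|a-\theta|^r,\qquad\int|\theta|^r\,d\pi<\infty,
\]
where $r>0$ and $|\cdot|$ is the Euclidean norm. An optimal rule exists by Proposition~\ref{existence}.

\subsection{Exact choice}

By (ii), the singular part of an optimal rule in state $\theta$ is a multiple of the point mass $\delta_\theta$. Let
\[
e(P)=\int P_\theta(\{\theta\})\,d\pi
\]
be the probability of an exact choice. A mean has only countably many atoms. So if $\pi$ is atomless and $P$ is optimal, then $e(P)$ is the total mass of the singular part.

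The criterion $\psi(b)<\infty$ is now replaced by an integral test. Define
\[
J=\int_{|y|\le1}\psi(b-|y|^r)\,dy,
\]
with $J=\infty$ if $b=\infty$.

\begin{proposition}\label{test}
Let $\varphi$ be a strict generator, let $\kappa>0$, and let $P$ be optimal with mean $m$.
\begin{enumerate}
\item If $J=\infty$, then $P_\theta\ll m$ for $\pi$-a.e.\ $\theta$, whatever the prior.
\item If $J<\infty$ and $\pi$ has a bounded density and unbounded support, then $m$ has compact support and $e(P)>0$.
\end{enumerate}
\end{proposition}

For the $\alpha$-information, the test can be evaluated and the restriction on the support can be removed.

\begin{proposition}\label{threshold}
Consider the $\alpha$-information and any prior with a bounded density. Let $\alpha^*=(r-d)/(r+d)$.
\begin{enumerate}
\item If $\alpha\le\alpha^*$, then $e(P)=0$ for every $\kappa>0$ and every optimal rule $P$.
\item If $\alpha>\alpha^*$, there is $\bar\kappa\in(0,\infty]$ such that $e(P)>0$ for every $\kappa<\bar\kappa$ and every optimal rule $P$. If $\supp\pi$ is unbounded, one can take $\bar\kappa=\infty$.
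\end{enumerate}
\end{proposition}

Under quadratic loss, $\alpha^*$ equals $1/3$, $0$, and $-1/5$ for $d=1,2,3$. Setting $d=0$ in the formula gives the finite-state threshold $1$. As $d\to\infty$, the formula tends to $-1$, where co-finiteness begins to fail. Thus, for every $\alpha\in(-1,1]$, there are continuous problems with a singular part, although there are no finite ones.

\subsection{A closed-form solution}

For larger $\alpha$, the mean collapses to a point. With $b=2/(1+\alpha)$, let
\[
\varrho(y)=\int_0^y\min\{1,(\kappa b/\tau)^b\}\,d\tau.
\]

\begin{proposition}\label{closed}
Consider the $\alpha$-information, and let $r>1$.
\begin{enumerate}
\item Suppose that $\alpha\ge(r+1)/(r-1)$. For every prior and every $\kappa>0$, the function $a\mapsto\int\varrho(|a-\theta|^r)\,d\pi$ has a minimizer $a^*$, and the rule
\[
P_\theta=x_\theta\,\delta_{a^*}+(1-x_\theta)\,\delta_\theta,\qquad
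x_\theta=\min\left\{1,\left(\frac{\kappa b}{|\theta-a^*|^r}\right)^{b}\right\},
\]
is optimal with mean $\delta_{a^*}$. If $\alpha>(r+1)/(r-1)$, it is the only optimal rule, up to a $\pi$-null set of states.
\item Suppose that $\alpha<(r+1)/(r-1)$. There are a prior and $\kappa>0$ for which no optimal rule has a point mass as a mean.
\end{enumerate}
\end{proposition}

\begin{example}
Let $r=2$ and $\alpha=3$, so that $b=1/2$. Then
\[
\varrho(|a-\theta|^2)=
\begin{cases}
|a-\theta|^2&\text{if }|a-\theta|\le\sqrt{\kappa/2},\\
\sqrt{2\kappa}\,|a-\theta|-\kappa/2&\text{otherwise},
\end{cases}
\]
which is the loss function of \citet{huber1964}. For a centered Gaussian prior, convexity and symmetry allow us to take $a^*=0$. The decision maker chooses $0$ whenever $|\theta|\le\sqrt{\kappa/2}$. Outside this region of inaction, she chooses $0$ with probability $\sqrt{\kappa/2}/|\theta|$ and otherwise chooses $\theta$ itself. She never adjusts partially.
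\end{example}

\section{Discussion}\label{discussion}

\subsection{Comparison with BDP}

BDP allow the generator to be nonseparable across states. Let $\Theta$ be finite, let $\pi$ have full support, and let $A$ and $u$ be as in Section~\ref{model}. Let $f:\R_+^\Theta\to[0,\infty]$ be convex and lower semicontinuous with $f(\one)=0$. Its recession function is $f^\infty(\xi)=\lim_{\tau\to\infty}f(\one+\tau\xi)/\tau$. Given $P$ and $m$, write the vector measure $P$ as $x\,m+\xi\,\mu$, where $\mu=\sum_\theta P^s_\theta$ and $x,\xi:A\to\R_+^\Theta$. Then
\[
D_f(P:m)=\int f(x)\,dm+\int f^\infty(\xi)\,d\mu,\qquad I_f(P)=\inf_{m\in\Delta(A)}D_f(P:m).
\]
We replace $\kappa I_\varphi$ by $I_f$ and make no further assumption on $f$.

The point $\one$ may lie on the relative boundary of $\dom f$. We handle this by facial reduction, an idea due to \citet{bw1981}. Let $T$ be the linear space of all $\xi\in\R^\Theta$ such that $\one\pm\eps\xi\in\dom f$ for some $\eps>0$. Let $f_0$ equal $f$ on $(\one+T)\cap\R^\Theta_+$ and $+\infty$ elsewhere, and let $f_0^*$ be its conjugate. If $\one$ is in the relative interior of $\dom f$, then $f_0=f$. For $\lambda\in\R^\Theta$, write $z_a=\big(\pi(\theta)(u(a,\theta)-\lambda_\theta)\big)_{\theta\in\Theta}$.

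\begin{proposition}\label{nonsep}
The value of the problem is
\[
\min_{\lambda\in\R^\Theta}\left\{\pi\cdot\lambda+\sup_{a\in A}f_0^*(z_a)\right\}.
\]
Fix any minimizer $\lambda$. A rule $P$ is optimal if and only if there is $m\in\Delta(A)$ such that
\begin{enumerate}
\item $x(a)\in\partial f_0^*(z_a)$ for $m$-a.e.\ $a$;
\item $\xi(a)\cdot(z-z_a)\le0$ for all $z\in\dom f_0^*$, for $\mu$-a.e.\ $a$;
\item $m$ is concentrated on the set of maximizers of $a\mapsto f_0^*(z_a)$.
\end{enumerate}
\end{proposition}

If $f_0=f$ is co-finite, then $\dom f^*=\R^\Theta$, and the second condition forces $\mu=0$. If, in addition, $f^*$ is differentiable and $A$ is finite, the other two conditions are those of BDP.

\subsection{Scope}

Propositions~\ref{main} and \ref{nonsep} do not cover nonseparable costs on infinite state spaces. They also assume integrable payoffs, which the characterization of \citet{engh2026} for mutual information does not require. In the tracking problem, we have not determined the shape of the mean between the two thresholds.

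\appendix

\section{Proofs}

We use the theorem of \citet{komlos1967}: a bounded sequence in $L^1$ of a probability space has a subsequence whose Ces\`aro averages converge a.e.\ to an integrable function.

Let $F(y,x)=y\varphi(x/y)$ for $y>0$, and $F(0,x)=bx$. The function $F$ is lower semicontinuous, convex, and positively homogeneous on $\R_+^2$. We have $D_\varphi[p:m]=\int F(dm/d\mu,dp/d\mu)\,d\mu$ for any dominating measure $\mu$. This formula extends $D_\varphi$ to finite measures and shows that
\begin{equation}\label{subadd}
D_\varphi[p+p':m+m']\le D_\varphi[p:m]+b\,p'(A)+\varphi(0)\,m'(A).
\end{equation}

It is convenient to measure payoffs as regrets. Put $\ell=(\bar u-u)/\kappa\ge0$ and $\ell_a=\ell(a,\cdot)\in L^1(\pi)$, and define
\[
L(P,m)=\int\left(\int\ell\,dP_\theta+D_\varphi[P_\theta:m]\right)d\pi,\qquad v=\inf_{P,m}L(P,m).
\]
Then $V=\int\bar u\,d\pi-\kappa v$. We identify $\lambda$ with $t=(\bar u-\lambda)/\kappa$. Thus $z_\lambda=t-\ell$, and $\lambda\in\Lambda$ if and only if $t\in L^1(\pi)$ and $t\le b$ a.e. We drop the subscript $\lambda$ and write $G^*=\sup_aG(a)$. In this notation, \eqref{dual} reads $v=\max_t\{\int t\,d\pi-G^*\}$.

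Finally, let $\chi(z)=\psi(z)-z\ge0$. Choose $\eta\in(0,1)$ and $C<\infty$ with $\varphi(1\pm\eta)\le C$. Taking $x=1\pm\eta$ in the definition of $\psi$ gives
\begin{equation}\label{coercive}
\chi(z)\ge\eta|z|-C.
\end{equation}
The one-sided derivatives $\psi'_-\le\psi'_+$ are finite, nonnegative, and nondecreasing on $(-\infty,b)$. Since $1\in\partial\psi(0)$, we have $\psi'_+\le1$ on $(-\infty,0)$ and $\psi'_+\ge1$ on $[0,b)$. By \eqref{coercive}, $\psi'_+(z)<1$ for all sufficiently negative $z$.

\subsection{Proof of Proposition \ref{existence}}

\emph{Existence of a mean.} We may assume that $I\equiv I_\varphi(P)<\infty$. Let $(m_n)$ be a minimizing sequence with finite values, and put $\mu=\sum_{n\ge1}2^{-n}m_n$ and $y_n=dm_n/d\mu$. Decompose $\pi\otimes P$ with respect to $\pi\otimes\mu$ into a part with density $g$ and a singular part of mass $\zeta$. For a nonnegative $y\in L^1(\mu)$,
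\[
\mathcal D(y)\equiv D_\varphi[\pi\otimes P:\pi\otimes(y\mu)]=\iint F(y,g)\,d\mu\,d\pi+b\zeta.
\]
By Koml\'os's theorem and the convexity of $\mathcal D$, we may replace $(y_n)$ by a minimizing sequence of probability densities that converges $\mu$-a.e.\ to some $y$. Fatou's lemma gives $\eps\equiv1-\int y\,d\mu\ge0$.

Let $c<\varphi(0)$ be real. Since $\varphi$ is the supremum of its affine minorants, $\varphi(x)\ge c-C'x$ for some $C'\ge0$. Hence $F(y_n,g)-cy_n+C'g\ge0$, and Fatou's lemma yields $\mathcal D(y)+c\eps\le I$. Letting $c\uparrow\varphi(0)$ and using \eqref{subadd}, we obtain
\[
\mathcal D(y+\eps)\le\mathcal D(y)+\varphi(0)\eps\le I.
\]
Thus $(y+\eps)\mu$ is a mean.

\emph{Existence of an optimal rule.} Let $\hat A=A\cup\{\infty\}$ be the one-point compactification, and put $\ell(\infty,\theta)=+\infty$. Then $\ell(\cdot,\theta)$ is lower semicontinuous on the compact metrizable space $\hat A$. Take $(P^n,m_n)$ with $L(P^n,m_n)\to v$. By tightness, along a subsequence, $\pi\otimes P^n\to\pi\otimes P$ and $m_n\to m$ weakly, where $P$ is a kernel to $\hat A$ and $m\in\Delta(\hat A)$.

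We use two standard facts about weak convergence. First, $D_\varphi$ is jointly lower semicontinuous \citep[Section 2]{lms2018}. Second, among measures with the fixed marginal $\pi$, the integral of a nonnegative Borel function that is lower semicontinuous in $a$ is lower semicontinuous \citep{balder1984}. Hence $L(P,m)\le v$, and in particular $P_\theta(\{\infty\})=0$ a.e. By \eqref{subadd}, moving the mass $m(\{\infty\})$ to a point of $A$ does not increase $L$. Therefore $P$ is optimal.

\subsection{Proof of Proposition \ref{duality}}

\begin{lemma}\label{gap}
Suppose that $L(P,m)<\infty$, $\lambda\in\Lambda$, and $G^*<\infty$. Then
\begin{align*}
L(P,m)-\Big(\int t\,d\pi-G^*\Big)
={}&\iint\big(\varphi(x)+\psi(z)-xz\big)\,dm\,d\pi\\
&+\iint(b-z)\,dP^s_\theta\,d\pi+\int(G^*-G)\,dm,
\end{align*}
and all three integrands are nonnegative.
\end{lemma}

\begin{proof}
If $b=\infty$, then $P^s_\theta=0$ a.e., and the second term is zero. In all cases $z=t-\ell$ is $\pi\otimes P$-integrable and $\varphi(x)$ is $\pi\otimes m$-integrable. Since $P_\theta(A)=1$,
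\[
L(P,m)-\int t\,d\pi=\iint(\varphi(x)-xz)\,dm\,d\pi+\iint(b-z)\,dP^s_\theta\,d\pi.
\]
The function $\psi(z)$ is bounded below by the integrable function $xz-\varphi(x)$. So Fubini's theorem gives $\iint\psi(z)\,dm\,d\pi=\int G\,dm\le G^*$, and this integral is finite. Adding and subtracting it proves the identity. Nonnegativity follows from the definition of $\psi$, from $z\le t\le b$, and from the definition of $G^*$.
\end{proof}

By Lemma~\ref{gap}, $\int t\,d\pi-G^*\le v$ for every $\lambda\in\Lambda$. For $t\in L^1(\pi)$, define
\begin{equation}\label{H}
H_a(t)=\int\big(t-\psi(t-\ell_a)\big)\,d\pi=\int\ell_a\,d\pi-\int\chi(t-\ell_a)\,d\pi.
\end{equation}
This is a concave function of $t$ with values in $[-\infty,\int\ell_a\,d\pi]$. It remains to find $t\in L^1(\pi)$ with $0\le t\le b$ and $H_a(t)\ge v$ for all $a\in A$. For $\eps>0$, let $\mathcal T_\eps=\{t\in L^1(\pi):-\eps\le t\le b\}$.

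\medskip\noindent
\emph{Step 1. If $m\in\Delta(A)$ has finite support $B$, then $\sum_{a\in B}m(a)H_a(t)\ge v-2\eps$ for some $t\in\mathcal T_\eps$.}

Put $\bar t(\theta)=\min\{b-\eps,\max_{a\in B}\ell_a(\theta)\}\in[-\eps,b)$ and, for $\tau<b$,
\[
S_\pm(\tau,\theta)=\sum_{a\in B}m(a)\,\psi'_\pm(\tau-\ell_a(\theta)).
\]
The function $S_-(\cdot,\theta)$ is nondecreasing and left-continuous, and $S_-(-\eps,\theta)\le1$. Let $t(\theta)$ be the largest $\tau\in[-\eps,\bar t(\theta)]$ with $S_-(\tau,\theta)\le1$. For $\tau\in[-\eps,b)$, we have $\{t\ge\tau\}=\{\bar t\ge\tau,\ S_-(\tau,\cdot)\le1\}$. So $t$ is measurable, and $t\in\mathcal T_\eps$.

Suppose that $t(\theta)<b-\eps$. Then $S_+(t(\theta),\theta)\ge1$. Indeed, if $t(\theta)<\bar t(\theta)$, this follows from maximality, since $S_+$ is the right limit of $S_-$. Otherwise $t(\theta)=\max_{a\in B}\ell_a(\theta)$, and every argument of $\psi'_+$ is nonnegative. Hence a convex combination of the left and right derivatives, with a measurable weight, gives $x_a(\theta)\in\partial\psi(t(\theta)-\ell_a(\theta))$ with $\sum_am(a)x_a(\theta)=1$. If instead $t(\theta)=b-\eps$, put $x_a(\theta)=\psi'_-(t(\theta)-\ell_a(\theta))$. In both cases $\zeta\equiv1-\sum_am(a)x_a$ lies in $[0,1]$, and $\zeta>0$ only where $t=b-\eps$.

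Choose a measurable $a(\theta)$ with $\ell(a(\theta),\theta)\le\eps$, and let
\[
P_\theta=\sum_{a\in B}m(a)x_a(\theta)\,\delta_a+\zeta(\theta)\,\delta_{a(\theta)}.
\]
By \eqref{subadd} and the equality $\varphi(x_a)+\psi(t-\ell_a)=x_a(t-\ell_a)$,
\begin{align*}
\int\ell\,dP_\theta+D_\varphi[P_\theta:m]
&\le\sum_{a\in B}m(a)\big(x_a\ell_a+\varphi(x_a)\big)+\zeta(\eps+b)\\
&=(1-\zeta)t-\sum_{a\in B}m(a)\psi(t-\ell_a)+\zeta(\eps+b)\\
&\le t-\sum_{a\in B}m(a)\psi(t-\ell_a)+2\eps.
\end{align*}
Integrating and using $L(P,m)\ge v$ proves the claim. In particular, $H_a(t)$ is finite for each $a\in B$.

\medskip\noindent
\emph{Step 2. If $B\subseteq A$ is finite and nonempty, then $\min_{a\in B}H_a(t)\ge v-3\eps$ for some $t\in\mathcal T_\eps$.}

Let $\mathcal K$ be the set of $h\in\R^B$ such that $h\le(H_a(t))_{a\in B}$ for some $t\in\mathcal T_\eps$. It is convex, and it is nonempty by Step 1. If the claim fails, then $(v-3\eps)\one\notin\mathcal K$. Since $\mathcal K-\R_+^B=\mathcal K$, separation yields $m\in\Delta(B)$ with $m\cdot h\le v-3\eps$ on $\mathcal K$. Let $m^\delta$ mix $m$ with the uniform distribution on $B$, with weight $\delta\in(0,1)$ on the latter. Step 1 gives $h\in\mathcal K$ with
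\[
v-2\eps\le m^\delta\cdot h\le(1-\delta)(v-3\eps)+\delta\max_{a\in B}\int\ell_a\,d\pi.
\]
This is impossible for small $\delta$.

\medskip\noindent
\emph{Step 3. Passage to the limit.}

Since $L^1(\pi)$ is separable, there are $a_1,a_2,\ldots$ such that $\{\ell_{a_k}\}$ is dense in $\{\ell_a:a\in A\}$. Let $t_n$ be given by Step 2 for $B=\{a_1,\ldots,a_n\}$ and $\eps=1/n$. As $H_{a_1}(t_n)\ge v-3$, \eqref{coercive} and \eqref{H} show that $(t_n)$ is bounded in $L^1(\pi)$. By Koml\'os's theorem, the averages of a subsequence converge a.e.\ to some $t\in L^1(\pi)$, and $0\le t\le b$.

Fix $k$. Discarding the terms with $n<k$ does not alter the limit of the averages. By concavity, the limit inferior of $H_{a_k}$ along the resulting averages is at least $v$. Because $\chi$ is nonnegative and lower semicontinuous, Fatou's lemma in \eqref{H} gives $H_{a_k}(t)\ge v$.

For an arbitrary $a$, choose indices $k_j$ such that $\ell_{a_{k_j}}\to\ell_a$ in $L^1(\pi)$ and a.e. A second application of Fatou's lemma gives $H_a(t)\ge\limsup_jH_{a_{k_j}}(t)\ge v$. This completes the proof.

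\subsection{Proof of Proposition \ref{main}}

Recall that $x\in\partial\psi(z)$ if and only if $\varphi(x)+\psi(z)=xz$.

Let $P$ be optimal. Take any mean $m$ and any multiplier $\lambda$, which exist by Propositions~\ref{existence} and \ref{duality}. Then $L(P,m)=v=\int t\,d\pi-G^*$. So the three terms in Lemma~\ref{gap} vanish, which gives (i)--(iii).

Conversely, suppose that $(P,m,\lambda)$ satisfies (i)--(iii). By (i),
\[
\psi(z)=xz-\varphi(x)\le x|t|\qquad\pi\otimes m\text{-a.e.},
\]
and $\iint x|t|\,dm\,d\pi\le\int|t|\,d\pi<\infty$. Fubini's theorem and (iii) therefore give
\[
G^*=\int G\,dm=\iint\psi(z)\,dm\,d\pi<\infty.
\]
Since $G^*>-\infty$, the function $\psi(z)$ is integrable. Now $x\ell+\varphi(x)=xt-\psi(z)$ by (i), and $\ell+b=t$ holds $P^s_\theta$-a.e.\ by (ii). Integrating these equalities, we get
\[
v\le L(P,m)=\int t\,d\pi-G^*\le v.
\]
Hence $P$ is optimal, $m$ is a mean of $P$, and $\lambda$ is a multiplier.

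\subsection{Proof of Proposition \ref{atoms}}

Fix a multiplier. If $P^s_\theta\ne0$ at an atom $\theta$, then (ii) gives $b<\infty$ and $z(a,\theta)=b$ for some $a$. Since $G(a)\le G^*<\infty$, we must have $\psi(b)<\infty$. This proves Part 1.

For Part 2, let $\kappa=1$, $\Theta=\{0,1\}$, $\pi(1)=\eps$, and $A=\{a,c\}$. Let $u(c,\cdot)=0$, $u(a,0)=-1$, and $u(a,1)=w$, where $w>0$ is so large that $x\equiv\psi'_+(b-w)<1$. Put $\lambda_0=0$ and $\lambda_1=w-b$. Then $\lambda\in\Lambda$, and
\[
G(c)=\eps\psi(b-w),\qquad G(a)=\eps\psi(b)+(1-\eps)\psi(-1).
\]
Strictness implies $\psi(-1)=\max_{y\ge0}\{-y-\varphi(y)\}<0$. So $G(a)<G(c)$ for small $\eps$. Conditions (i)--(iii) then hold with $m=P_0=\delta_c$ and $P_1=x\delta_c+(1-x)\delta_a$, and thus $\lambda$ is a multiplier. By Proposition~\ref{main}, every optimal rule has the unique mean $\delta_c$ and chooses $a$ in state $1$ with probability at least $1-x$.

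\subsection{Proof of Proposition \ref{test}}

The case $b=\infty$ is immediate from (ii), so let $b<\infty$. Here $\ell=|a-\theta|^r/\kappa$. Fix a multiplier with $0\le t\le b$, and put $\Psi(y)=\psi(b-|y|^r/\kappa)$. The function $\Psi$ is nonincreasing in $|y|$ and finite for $y\ne0$. By a change of scale, it is locally integrable if and only if $J<\infty$.

\emph{Part 1.} Suppose that the singular part has positive mass. By (ii), the set $E=\{\theta:t(\theta)=b,\ |\theta|\le R\}$ has positive probability for some $R$. Since $\psi(z)+\ell\ge t\ge0$, Tonelli's theorem gives
\[
\int_{|a|\le R+1}\Big(G(a)+\int\ell_a\,d\pi\Big)\,da\ \ge\ \pi(E)\int_{|y|\le1}\big(\Psi(y)+|y|^r/\kappa\big)\,dy.
\]
The left-hand side is finite, because $G^*<\infty$ and $\int\ell_a\,d\pi$ is locally bounded. Hence $J<\infty$.

\emph{Part 2.} Let $g$ be the density of $\pi$, and put $c_R=\psi(b-R^r/\kappa)$ for $R>0$. Then
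\[
G(a)\le\int\Psi(\theta-a)\,d\pi\le c_R+\int_{|y|\le R}\big(\Psi(y)-c_R\big)\,g(a+y)\,dy.
\]
As $|a|\to\infty$, the functions $g(a+\cdot)$ are uniformly bounded and tend to zero in measure on $\{|y|\le R\}$. So the last integral tends to zero by dominated convergence. Letting $R\to\infty$, we obtain
\[
\limsup_{|a|\to\infty}G(a)\le\inf\psi=-\varphi(0).
\]
On the other hand, $G(a)>-\varphi(0)$ for $a\in\supp\pi$. This is clear if $\varphi(0)=\infty$. Otherwise it holds because $\psi\ge-\varphi(0)$ everywhere, while strictness gives $\psi(z)\ge-\ell>-\varphi(0)$ for $\theta$ near $a$. Thus the maximizers of $G$ form a bounded set, and $\supp m$ is compact by (iii).

By (i), (ii), and $t\le b$, for a.e.\ $\theta\notin\supp m$,
\begin{equation}\label{hit}
P_\theta(\{\theta\})\ge1-\psi'_+\big(b-\dist(\theta,\supp m)^r/\kappa\big).
\end{equation}
The right-hand side is positive for all large $|\theta|$. As $\supp\pi$ is unbounded, $e(P)>0$. Note that \eqref{hit} itself holds for every prior.

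\subsection{Proof of Proposition \ref{threshold}}

If $\alpha\le-1$, then $J=\infty$ and $\alpha<\alpha^*$. Let $\alpha>-1$ and $\beta=r(b-1)$. Define the strictly decreasing function
\[
k(y)=\frac{y^{-\beta}-1}{\beta}\quad\text{if }\beta\ne0,\qquad k(y)=-\log y\quad\text{if }\beta=0.
\]
By \eqref{psialpha},
\begin{equation}\label{kernel}
\psi(z)=rb\,k\big((1-z/b)^{1/r}\big),\qquad\psi'(z)=(1-z/b)^{-b}.
\end{equation}
Hence $J<\infty$ if and only if $\beta<d$, which is equivalent to $\alpha>\alpha^*$. By Proposition~\ref{test}, only the case in which $\beta<d$ and $K=\supp\pi$ is compact remains. In this case
\[
U(a)=\int k(|a-\theta|)\,d\pi
\]
is finite and continuous, being the convolution of a locally integrable function with a bounded density of compact support.

\begin{lemma}\label{potential}
Let $\theta_0$ be a point of $K$ of largest norm. Then $U(a_0)>U(\theta_0)$ for some $a_0\in\R^d$.
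\end{lemma}

\begin{proof}
Since $\pi$ has a density, $\theta_0\ne0$. Suppose that $U\le M\equiv U(\theta_0)$ everywhere.

First let $\beta<d-1$. The gradient $-|y|^{-\beta-2}y$ of $k(|y|)$ is locally integrable, so $U$ is continuously differentiable. For $\theta\in K\setminus\{\theta_0\}$, we have $\theta_0\cdot(\theta_0-\theta)>0$. Thus
\[
\theta_0\cdot\nabla U(\theta_0)=-\int|\theta_0-\theta|^{-\beta-2}\,\theta_0\cdot(\theta_0-\theta)\,d\pi<0,
\]
which contradicts maximality.

Next let $d-1\le\beta<d$. We follow the usual argument for Hopf's lemma for the fractional Laplacian. Put $\sigma=(d-\beta)/2\in(0,1/2]$ and $a_\tau=(1+\tau)\theta_0$. To bound $U(\theta_0)-U(a_\tau)$, integrate $|k|$ over the region $|\theta-\theta_0|\le2\tau|\theta_0|$, and use $|k'(y)|=y^{-\beta-1}$ outside it. Since the density is bounded, this gives
\begin{equation}\label{upper}
M-U(a_\tau)=O\big(\tau^{2\sigma}\log(1/\tau)\big)\qquad\text{as }\tau\downarrow0.
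\end{equation}

Let $B$ be the open ball with center $2\theta_0$ and radius $R=|\theta_0|$. Its closure meets $K$ only at $\theta_0$. We use the Poisson formula of \citet{riesz1938}; see also \citet{bucur2016}. It states that, for a constant $c_{d,\sigma}>0$ and every $a\in B$,
\[
\omega_a(dw)=c_{d,\sigma}\left(\frac{R^2-|a-2\theta_0|^2}{|w-2\theta_0|^2-R^2}\right)^{\sigma}\frac{dw}{|w-a|^d}
\]
is a probability measure on $\R^d\setminus\bar B$, and that, if $2\sigma<d$,
\[
|a-\theta|^{2\sigma-d}=\int|w-\theta|^{2\sigma-d}\,\omega_a(dw)\qquad\text{for }\theta\notin\bar B.
\]
Hence $k(|a-\theta|)=\int k(|w-\theta|)\,\omega_a(dw)$ when $\beta>0$. In the one remaining case, $d=1$ and $\beta=0$, this identity follows by dominated convergence as $\beta\downarrow0$.

For $\theta\in K$, we have $k(|w-\theta|)\ge-\log(1+R+|w|)$, which is $\omega_a$-integrable. So Fubini's theorem gives
\[
M-U(a_\tau)=\int\big(M-U(w)\big)\,\omega_{a_\tau}(dw)\qquad\text{for }\tau\in(0,1).
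\]
The integrand is nonnegative. It is positive for large $|w|$, because then $|w-\theta|>|\theta_0-\theta|$ for all $\theta\in K$. Restrict the integral to a fixed ball of such $w$, and note that $R^2-|a_\tau-2\theta_0|^2\ge R^2\tau$. We obtain $M-U(a_\tau)\ge c\,\tau^\sigma$ with $c>0$ independent of $\tau$. This contradicts \eqref{upper}.
\end{proof}

For a given $\kappa$, take a multiplier with $0\le t\le b$, and put $\nu_\theta=\lambda_\theta+\kappa b\in[0,\kappa b]$. Then
\begin{equation}\label{nu}
1-\frac{z(a,\theta)}{b}=\frac{\nu_\theta+|a-\theta|^r}{\kappa b}.
\end{equation}
By \eqref{kernel} and the identity $k(cy)=c^{-\beta}k(y)+k(c)$, the function $G$ is an increasing affine transformation of
\[
\Gamma(a)=\int k\big((\nu_\theta+|a-\theta|^r)^{1/r}\big)\,d\pi\le U(a).
\]
By Lemma~\ref{potential} and continuity, there is $\delta>0$ with $\max_{|a-\theta_0|\le2\delta}U(a)<U(a_0)$. Moreover,
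\[
\Gamma(a_0)\ge\int k\big((\kappa b+|a_0-\theta|^r)^{1/r}\big)\,d\pi,
\]
and the right-hand side increases to $U(a_0)$ as $\kappa\downarrow0$. So, for all small $\kappa$, no point within $2\delta$ of $\theta_0$ maximizes $G$. By (iii), \eqref{hit}, and \eqref{kernel}, every optimal rule then satisfies
\[
P_\theta(\{\theta\})\ge1-(\kappa b/\delta^r)^b\qquad\text{for a.e. }\theta\text{ with }|\theta-\theta_0|<\delta.
\]
This bound is positive for small $\kappa$, and these states have positive probability because $\theta_0\in\supp\pi$. Hence $e(P)>0$.

\subsection{Proof of Proposition \ref{closed}}

If $\alpha>1$, then $b<1$. For any $\lambda\in\Lambda$ and $\nu=\lambda+\kappa b\ge0$, equations \eqref{kernel} and \eqref{nu} show that $G$ is a decreasing affine transformation of
\[
N(a)=\int\big(\nu_\theta+|a-\theta|^r\big)^{1-b}\,d\pi.
\]
Put $\gamma=r(1-b)$. Then $\gamma\ge1$ if and only if $\alpha\ge(r+1)/(r-1)$, and the same holds with strict inequalities.

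\emph{Part 1.} The function $\varrho$ is continuously differentiable, increasing, and unbounded, with $\varrho'\le1$. So $\int\varrho(|a-\theta|^r)\,d\pi$ is coercive and can be differentiated under the integral sign. Thus a minimizer $a^*$ exists, and
\begin{equation}\label{foc}
\int x_\theta\,\nabla_a|a-\theta|^r\big|_{a=a^*}\,d\pi=0.
\end{equation}
Let $m=\delta_{a^*}$, $\nu_\theta=[\kappa b-|\theta-a^*|^r]_+$, and $\lambda=\nu-\kappa b\in\Lambda$. By \eqref{kernel} and \eqref{nu}, $\psi'(z(a^*,\theta))=x_\theta$, which is (i). If $x_\theta<1$, then $\theta\ne a^*$ and $\nu_\theta=0=u(\theta,\theta)$, which gives (ii).

The map $a\mapsto(\nu_\theta+|a-\theta|^r)^{1/r}$ is convex by Minkowski's inequality. The integrand of $N$ is its power of order $\gamma\ge1$, and is therefore convex. Its gradient at $a^*$ is
\[
(1-b)(\kappa b)^{-b}\,x_\theta\,\nabla_a|a-\theta|^r\big|_{a=a^*}.
\]
Integrating the gradient inequality and using \eqref{foc}, we find that $a^*$ minimizes $N$. This is (iii), so the rule is optimal and $\lambda$ is a multiplier.

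If $\gamma>1$, the integrand is strictly convex, because $|a-\theta|$ is not constant on any segment. Then $a^*$ is the only minimizer of $N$. By Proposition~\ref{main}, every optimal rule has mean $\delta_{a^*}$ and is determined a.e.\ by (i) and (ii).

\emph{Part 2.} Let $\pi$ be uniform on $\{w,-w\}$, where $|w|=1$. Suppose that an optimal rule has mean $\delta_{a^*}$.

If $\alpha\le1$, Proposition~\ref{atoms} implies that the rule always chooses $a^*$. By convexity, its expected loss is at least $1$. The rule that chooses $-\theta$ with probability $2^{-r-1}$, and $\theta$ otherwise, has expected loss $1/2$ and finite information. It is strictly better for small $\kappa$, a contradiction.

Now let $1<\alpha<(r+1)/(r-1)$, so that $0<\gamma<1$, and take $\kappa b<1$. By symmetry, $\delta_{-a^*}$ is also a mean of an optimal rule. Fix a multiplier. For the mean $\delta_{a^*}$, conditions (i) and (ii) give $\nu_\theta+|\theta-a^*|^r\ge\kappa b$, with equality unless $\nu_\theta=0$. The same holds for $-a^*$. Hence, for $\theta=\pm w$,
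\[
\nu_\theta=[\kappa b-|\theta-a^*|^r]_+=[\kappa b-|\theta+a^*|^r]_+.
\]
One of the two distances is at least $1$, so $\nu_w=\nu_{-w}=0$. Then $N(a)=(|a-w|^\gamma+|a+w|^\gamma)/2$, which is minimized only at $\pm w$ because $\gamma<1$. By (iii), $a^*\in\{w,-w\}$. But then $\nu_{a^*}=\kappa b>0$, a contradiction.

\subsection{Proof of Proposition \ref{nonsep}}

Now let $F(y,x)=yf(x/y)$ for $y>0$ and $F(0,x)=f^\infty(x)$, with $F=+\infty$ outside $\R_+\times\R_+^\Theta$. This function is lower semicontinuous and sublinear, and hence is a supremum of linear functions. As before, $D_f$ is the integral of $F$ evaluated at the densities of $(m,P)$, and it extends to finite measures. For every Borel set $S\subseteq A$,
\begin{equation}\label{jensen}
F(m(S),P(S))\le D_f(P:m).
\end{equation}
Every rule has a mean. Indeed, the proof of Proposition~\ref{existence} applies with a vector-valued density $g$ and the bound $f(x)\ge c-C'\sum_\theta x_\theta$, which holds for each real $c<f(0)$ and some $C'\ge0$.

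\emph{Reduction to $f_0$.} The linear space $E=\{(y,y\one+\xi):y\in\R,\ \xi\in T\}$ consists of all $w$ such that $(1,\one)\pm\eps w\in\dom F$ for some $\eps>0$. The function $F_0$ associated with $f_0$ equals $F$ on $E$ and $+\infty$ elsewhere. Let $P$ be a rule and $m\in\Delta(A)$, with $D_f(P:m)<\infty$, and put $w=(m(S),P(S))$. Applying \eqref{jensen} to $S$ and to its complement shows that $w$ and $(1,\one)-w$ belong to the convex cone $\dom F$. So does $(1,\one)+w$, and thus $w\in E$. Since $S$ is arbitrary, the density of $(m,P)$ lies in $E$ a.e. Therefore $D_f(P:m)=D_{f_0}(P:m)$. This equality also holds when $D_f(P:m)=\infty$, because $F_0\ge F$. We may thus assume that $f=f_0$, in which case $(1,\one)$ is in the relative interior of $\dom F$.

\emph{Existence of a multiplier.} For finite nonnegative measures, put
\[
\Phi(P,m)=\sum_\theta\pi(\theta)\int u(\cdot,\theta)\,dP_\theta-D_f(P:m).
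\]
Let $W(y,x)$ be the supremum of $\Phi$ subject to $m(A)=y$ and $P(A)=x$. Then $W$ is concave and positively homogeneous, and the value of the problem is $W(1,\one)$. Point masses at $a$ and inequality \eqref{jensen} give, respectively,
\[
\sum_\theta\pi(\theta)u(a,\theta)x_\theta-F(y,x)\le W(y,x)\le\sum_\theta\pi(\theta)\bar u(\theta)x_\theta-F(y,x).
\]
So $W$ is finite exactly on $\dom F$, and it has a supergradient at $(1,\one)$ \citep[Theorem 23.4]{rockafellar1970}. Write it as $(c,(\pi(\theta)\lambda_\theta)_\theta)$. By homogeneity,
\[
W(y,x)\le cy+\sum_\theta\pi(\theta)\lambda_\theta x_\theta,
\]
with equality at $(1,\one)$. Setting $y=1$ and using the lower bound on $W$, we get $f^*(z_a)\le c$ for all $a$. Hence
\begin{equation}\label{attain}
\pi\cdot\lambda+\sup_af^*(z_a)\le W(1,\one).
\end{equation}

\emph{The optimality condition.} Take any $\lambda$ with $c\equiv\sup_af^*(z_a)<\infty$. For every rule $P$ and every $m\in\Delta(A)$,
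\begin{align*}
\pi\cdot\lambda+c-\Phi(P,m)={}&\int\big(f(x)+f^*(z_a)-x\cdot z_a\big)\,dm\\
&+\int\big(f^\infty(\xi)-\xi\cdot z_a\big)\,d\mu+\int\big(c-f^*(z_a)\big)\,dm.
\end{align*}
The identity is valid in $(-\infty,\infty]$, because $f\ge0$ and the coordinates of $z_a$ are bounded above. All three integrands are nonnegative. For the second, this is because $f^\infty$ is the support function of $\dom f^*$ \citep[Theorem 13.3]{rockafellar1970}. Together with \eqref{attain}, this proves the formula for the value. If $\lambda$ is a minimizer, then $(P,m)$ maximizes $\Phi$ if and only if the three integrands vanish a.e., which gives the three stated conditions. Since every rule has a mean, the proposition follows.

\end{document}
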